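\documentclass{amsart}
\usepackage{mathtools, amssymb, enumerate, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\FF{\mathbb{F}}
\newcommand\rR{\mathrm{R}}
\newcommand\rH{\mathrm{H}}
\newcommand\GL{\mathrm{GL}}
\newcommand\aut{\operatorname{Aut}}
\newcommand\gal{\operatorname{Gal}}
\newcommand\br{\operatorname{Br}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Hom{\operatorname{Hom}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title{Isolated quotient singularities of type $\rR$ in every dimension}
\author{Claude}
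\date{Autonomous unpublished manuscript}

\begin{abstract}
A tame quotient singularity is of type $\rR$ if, on each of its twisted forms, the singular point lifts to a rational point of a resolution. Bresciani classified these singularities in dimension $2$, where all quotient singularities are isolated. We classify the isolated tame quotient singularities of type $\rR$ in every dimension and every characteristic. In particular, an isolated singularity $V/G$ is of type $\rR$ whenever the number of irreducible summands of $V$ is prime to the order of the center of $G$. The general answer is arithmetic: it can depend on the characteristic through quadratic residues, and in characteristic $0$ it can depend on norm equations in cyclotomic fields.
\end{abstract}

\maketitle

Fix an algebraically closed field $K$ of characteristic $\ell\ge 0$, with prime field $k_0$. A rational point of a variety with tame quotient singularities is \emph{liftable} if it is the image of a rational point of a resolution. Following Bresciani and Vistoli \cite{BV}, a tame quotient singularity over $K$ is \emph{of type $\rR$} if all its twisted forms, over all fields of characteristic $\ell$, are liftable. The Lang--Nishimura theorem remains valid at such points, and they are used to descend varieties to their fields of moduli \cite[Theorem 5.4]{BV}.

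Quotient singularities of surfaces are isolated. The classification problem for surfaces is therefore the first case of the following one.

\begin{question}\label{question}
Which isolated tame quotient singularities are of type $\rR$?
\end{question}

\subsection*{Known and new results}

In dimension $2$, Bresciani \cite[Theorem 4]{Bre} proved that the singularities not of type $\rR$ are the cyclic ones $\frac1n(1,u)$ with $n$ even and $u\equiv\pm1$ modulo each prime power dividing $n$. Bresciani and Yang \cite{BY} settled dimension $3$ in characteristic $0$, non-isolated singularities included. In arbitrary dimension there are sufficient conditions, in \cite{BV} and, for abelian groups, in \cite{BVY, BY}. We answer Question~\ref{question} completely. We do not treat non-isolated singularities.

\'Etale locally, an isolated tame quotient singularity is $(V/G,[0])$, where $\dim V\ge2$ and $G\subset\GL(V)$ is a finite group of order prime to $\ell$ acting freely on $V\setminus\{0\}$. We call such representations \emph{free}. If $\ell>0$, characters are Brauer characters. Put
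\[K_0=k_0(\mu_{|G|}),\qquad \Lambda=\gal(K_0/k_0)\subset(\ZZ/|G|)^*.\]
A pair $(\phi,c)\in\aut(G)\times\Lambda$ sends a character $\chi$ to $g\mapsto\chi(\phi^{-1}(g)^c)$. A \emph{symmetry} is a pair fixing the character of $V$, and $\Sigma$ is the group of symmetries.

Let $X$ be the set of irreducible free representations of $G$. They have a common dimension $d$, and $\Sigma$ acts on $X$ through an abelian group acting freely (\S\ref{sec:groups}). Let $h$ be the order of this group, $m$ the greatest common divisor of the multiplicities of the irreducible summands of $V$, and $z$ the order of the center $Z(G)$. We write $d_2,z_2$ for the $2$-parts of $d,z$.

For a prime $p\mid z$, let $Y_p$ be the set of faithful irreducible characters of a Sylow $p$-subgroup of $G$. The normalizer of this subgroup in $G$ acts trivially on $Y_p$. Hence $\Sigma$ acts on $Y_p$, each symmetry being first corrected by an inner automorphism.

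\begin{definition}
A prime $p\mid z$ is \emph{critical} if $p\mid m$, or if some symmetry acts trivially on $Y_p$ and with order divisible by $p$ on $X$.
\end{definition}

Roughly, $V/G$ is of type $\rR$ when there are no critical primes. The prime $2$ requires corrections in both directions. Let $O$ be the largest normal subgroup of $G$ of odd order. Then $G/O$ is a cyclic $2$-group, a (generalized) quaternion group, a binary polyhedral group $A_4',S_4',A_5'$, or the double cover $S_5'$ of $S_5$ with a unique involution.

Let $\Sigma'\subset\Sigma$ consist of the symmetries acting on $X$ with odd order, and let $k_V\subset k_V'$ be the subfields of $K_0$ fixed by the images of $\Sigma$, $\Sigma'$ in $\Lambda$. Suppose $mh\equiv2\pmod4$, so that $[k_V':k_V]\le2$. Call an integer \emph{admissible} if either $k_V'=k_V$ and it is a square in $k_V$, or $k_V'\neq k_V$ and it is a norm from $k_V'$ to $k_V$.

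If $G/O\simeq A_4'$ and $9$ divides $|G|$, then $G$ has a characteristic subgroup of order $3$, and we put $e_0=-3$. If $G/O\simeq A_5'$, then $G$ has a characteristic subgroup $A_5'$, and we put $e_0=5$. Either subgroup has two irreducible free representations. Put $e=-e_0$ if some symmetry swaps them, and $e=e_0$ otherwise.

\begin{definition}
The representation $V$ is \emph{exceptional} if $mh\equiv2\pmod 4$ and one row of the following table applies.
\begin{center}\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|}
\hline
$G/O$ & Condition\\ \hline\hline
$A_4'$ & $9$ divides $|G|$, $3\nmid dh$, and $e$ is admissible\\ \hline
$S_4'$ & $G\simeq S_4'\times O$\\ \hline
$S_4'$ & $9$ divides $|G|$, and $3$ or $-3$ is admissible\\ \hline
$A_5'$ & $e$ is admissible\\ \hline
$S_5'$ & $5$ or $-5$ is admissible\\ \hline
\end{tabular}
\end{center}
\end{definition}

\begin{theorem}\label{thm:main}
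Let $V$ be a free representation of a finite group $G$ of order prime to $\ell$. The singularity $(V/G,[0])$ is not of type $\rR$ if and only if one of the following holds.
\begin{enumerate}
\item There is a critical prime $p$ whose Sylow subgroups are cyclic.
\item The Sylow $2$-subgroups are cyclic and non-trivial, and there is a symmetry $x$ acting by inversion on $Y_2$ and with even order on $X$, such that $\ell=0$, or $d_2\le z_2$, or $x$ acts on the characters of the Fitting subgroup of $G$ with order divisible by $2d_2$.
\item The Sylow $2$-subgroups are quaternion, $2$ is critical, and $V$ is not exceptional.
\end{enumerate}
\end{theorem}

For $\frac1n(1,u)$, conditions (1) and (2) together say that $n$ is even, $u^2\equiv1\pmod n$, and $u\equiv\pm1$ modulo the $2$-part of $n$. This is Bresciani's condition. His result on non-cyclic surface singularities extends as follows, because $mh$ divides the number of irreducible summands of $V$.

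\begin{corollary}
If $V$ is free and its number of irreducible summands is prime to $|Z(G)|$, for instance if $V$ is irreducible, then $V/G$ is of type $\rR$.
\end{corollary}

Some phenomena have no analogue for surfaces. The quotient by $A_5'$ of the sum of its two $2$-dimensional irreducible representations is of type $\rR$ exactly when $\ell\equiv1,3,7,9\pmod{20}$. In characteristic $0$, there is a family of singularities indexed by the primes $q\ge5$ whose $q$-th member is of type $\rR$ exactly when $3$ has odd order modulo $q$. See \S\ref{sec:examples}.

\begin{remark}
By a recent preprint of Chen \cite[Corollary 1.4]{Chen}, an isolated quotient of a vector space by any finite linear group is isomorphic to a tame one. Theorem~\ref{thm:main} then covers these quotients too. We do not use this fact.
\end{remark}

The reduction to one prime at a time is in the tradition of the complement theorems of Gasch\"utz and \v Semetkov, and the interaction between the primes $2$ and $3$ in \S\ref{sec:mixed} is related to Baer's example for $Q_8$; see \cite{Sam}. Lemma~\ref{lem:beta}(iv) is a version of an observation of Benard and Schacher \cite{BS}. Lemma~\ref{lem:cyclic} is a familiar argument with permutation lattices, of the kind used for diagonal groups in \cite{BY}. The relation \eqref{eq:rho} for $A_5'$ underlies the binary icosahedral group scheme of \cite{LS}. From \cite{Bre} we use the fact that $\mathbb{A}^2/Q_8$ is of type $\rR$.

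\section{Forms of isolated singularities}

\subsection{Set-up and notations}\label{sec:groups}

A free representation lifts to characteristic $0$, so $G$ belongs to the list of Zassenhaus and Wolf. We read the following facts from Allcock's version of it \cite[Theorem 1.1]{All}. The odd Sylow subgroups are cyclic. The Fitting subgroup $A$ of $O$ is cyclic, contains all elements of prime order of $O$, and satisfies $C_O(A)=A$. If $|G|$ is even, $-1$ is its only involution. Let $P$ be a Sylow $2$-subgroup. There are six types.
\begin{enumerate}[(I)]
\item $G=O\rtimes P$ with $P$ cyclic.
\item $G=O\rtimes P$ with $P$ quaternion.
\item $G=Q_8\rtimes J$ with $|J|$ odd, and $G/O=A_4'$. A Sylow $3$-subgroup $\Theta\subset J$ is also a quotient of $G$. If $|\Theta|=3$ then $G=A_4'\times O$; otherwise $3\mid z$.
\item $G/O=S_4'$, and $G$ has a subgroup $G_1=(Q_8\rtimes\Theta)\times O'$ of index $2$ and type III. An element outside $G_1$ inverts $\Theta$. If $|\Theta|=3$ then $G=O\rtimes S_4'$.
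\item $G=A_5'\times O$ with $|O|$ prime to $30$.
\item $G/O=S_5'$, and $G$ has a subgroup $G_1$ of index $2$ and type V.
\end{enumerate}

Put $G_0=C_G(A)$. In type I this is the Fitting subgroup of $G$, and it is cyclic. In general it is the product of a cyclic group and a group of coprime order which is trivial, quaternion, $Q_8\rtimes\Theta$, $S_4'$, $A_5'$ or $S_5'$. For each of these groups the irreducible free representations are Galois conjugate, of dimension $1$, $2$ or $4$. (For $Q_8\rtimes\Theta$ with $|\Theta|\ge9$, they are the standard representation of $A_4'$ times the faithful characters of $\Theta$. For $S_5'$ there is only one, induced from $A_5'$.)

By Clifford theory applied to $A$, every element of $X$ is induced from an irreducible free representation of $G_0$. Hence $(\ZZ/|G|)^*$ is transitive on $X$. Since $\Sigma$ commutes with this action, it acts through an abelian group acting freely, as claimed above. We fix an irreducible summand $W=\Ind_{G_0}^GW_0$ of $V$.

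If $P$ is quaternion, write $P=\langle a,j\rangle$, where $C=\langle a\rangle$ has index $2$ and order $n\ge4$, and let $C[4]\subset C$ be the subgroup of order $4$. There are three possibilities.
\begin{enumerate}[(a)]
\item $d_2=2$, and $W|_P$ is an odd multiple of one irreducible representation. This happens in types III and V, for $G=S_4'\times O$, and in type II when $C$ can be chosen to centralize $O$. In the last case we make such a choice, and $W$ is induced from $O\times C$.
\item $d_2=4$ and $n=4$. Then $G$ has type II and $G_0=A\times\{\pm1\}$.
\item $d_2=4$ and $n\ge8$. Then $G$ has a characteristic subgroup $G_1$ of index $2$ which falls under (a), with $P_1=P\cap G_1$ quaternion and $a\notin G_1$. Moreover $W|_{G_1}=W_1\oplus W_1'$ with $W_1\not\simeq W_1'$. This covers the remaining groups of types II, IV and VI. In type II, take $G_1=OP_1$, where $P_1$ is the centralizer in $P$ of a Sylow subgroup of $A$ on which $a$ acts non-trivially.
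\end{enumerate}
In case (c), $W|_P$ has two irreducible constituents, each with odd multiplicity $d/4$.

For an automorphism of a quaternion group, let $\epsilon$ be the sign of the induced permutation of the three subgroups of index $2$. In type III with $|\Theta|\ge9$ and in type V, let $\rho\colon\aut(G)\times\Lambda\to\{\pm1\}$ be the action on the two representations used to define $e$. On pairs normalizing $P$ we have
\begin{equation}\label{eq:rho}
\rho=\epsilon\cdot(e_0),
\end{equation}
where $(e_0)$ is the action of $\Lambda$ on $\sqrt{e_0}$. Indeed, an automorphism swaps the two representations exactly when it is outer on $G/O$, that is, when $\epsilon=-1$. In type IV with $|\Theta|\ge9$ and in type VI, we use $\rho$ and $e_0$ for those of $G_1$.

\subsection{Brauer classes}

Every field $k$ has characteristic $\ell$ and comes with a separable closure $k^s\supset K_0$, with Galois group $\Gamma=\Gamma_k$. We write $\Gamma_p$ for a Sylow pro-$p$ subgroup. An \emph{extension} over $k$ is an exact sequence of profinite groups
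\[1\to G\to E\to\Gamma\to1.\]
Conjugation and the cyclotomic character give a homomorphism $E\to\aut(G)\times\Lambda$. We call $E$ a \emph{form} if the action of $G$ on $V_{k^s}$ extends to a continuous semilinear action of $E$. In this case $E$ maps into $\Sigma$.

Extensions correspond to finite \'etale gerbes, semilinear actions to vector bundles, and sections to rational points. Thus \cite[Theorem 3.2]{BVY} reads as follows: \emph{$V/G$ is of type $\rR$ if and only if every form splits.}

A closed subgroup of $E$ is \emph{full} if it surjects onto $\Gamma$, and its \emph{kernel} is its intersection with $G$. The \emph{twist} of $E$ by $\alpha\in\rH^2(k,Z(G))$ is obtained by multiplying the group law by a cocycle representing $\alpha$.

Let $U$ be an irreducible representation of $G$ whose class is fixed by $E$. Choose continuously semilinear bijections $T_x$ of $U_{k^s}$, for $x\in E$, which induce conjugation by $x$ on $G$ and satisfy $T_{gx}=gT_x$. Then $T_{xy}=b(x,y)T_xT_y$ for a $2$-cocycle $b$ of $\Gamma$. Denote its class by $\beta(U)\in\br(k)$. If $U$ is a faithful character of a cyclic group $G$, this is the class of $E$ in $\rH^2(k,\mu_{|G|})\subset\br(k)$.

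\begin{lemma}\label{lem:beta}
The following hold for any finite group $G$ of order prime to $\ell$.
\begin{enumerate}[\upshape(i)]
\item $U^{\oplus r}$ has a semilinear action of $E$ if and only if the index of $\beta(U)$ divides $r$.
\item Let $E'\subset E$ be full, and $U'$ an irreducible representation of its kernel fixed by $E'$. The index of $\beta(U)-\beta(U')$ divides the multiplicity of $U'$ in $U$.
\item Twisting by $\alpha$ adds to $\beta(U)$ the image of $\alpha$ under the central character.
\item If $u>0$ is prime to $|G|$ and $U^{(u)}$ has character $g\mapsto\chi_U(g^u)$, then $\beta(U^{(u)})=u\beta(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A cocycle comes from a projective semilinear action of $\Gamma$ in dimension $r$ if and only if its index divides $r$. Applying this to multiplicity spaces gives (i) and (ii), and (iii) follows from the definition. For (iv), the Adams operation $U^{(u)}$ is an integral combination of tensor products of exterior powers of $U$ of total degree $u$. Each product carries a projective action with cocycle $b^u$. So the index of $u\beta(U)-\beta(U^{(u)})$ divides the multiplicity of $U^{(u)}$ in each product, and these multiplicities have no common factor.
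\end{proof}

If $E$ maps into $\Sigma$, let $L/k$ be the abelian extension cut out by the action on $X$. We always regard $\beta(W)$ as an element of $\br(L)$.

\begin{corollary}\label{cor:form}
An extension mapping into $\Sigma$ is a form if and only if the index of $\beta(W)$ divides $m$.
\end{corollary}

\begin{proof}
By (iv), the classes $\beta(W')$ for $W'\in X$ have the same index. Over $L$, a semilinear action preserves the isotypic components of $V$, so (i) gives necessity. Conversely, choose an isotypic component in each $E$-orbit, give it an action over $L$ by (i), and induce to $E$.
\end{proof}

\subsection{Two constructions}

A homomorphism $\Gamma_k\to\Sigma$ is always required to lift the cyclotomic character. It defines a split extension $G\rtimes\Gamma_k$. The field it cuts out splits $\beta(W)$, so $\beta(W)$ is $2$-primary if the image is a $2$-group.

\begin{lemma}\label{lem:generic}
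There are a field $F$ and a surjection $\Gamma_F\to\Sigma$ such that $G\rtimes\Gamma_F$ has $\beta(W)=0$, with the following property. Write $F_B/F$ for the extension corresponding to a subgroup $B\subset\Sigma$. If $p$ divides $|G|$, $B\simeq(\ZZ/p)^2$ is contained in $\aut(G)$, and $W$ extends to $G\rtimes B$ over $K_0$, then the cup product of two independent characters of $B$ is non-zero in $\br(F_B)$.
\end{lemma}

We call $G\rtimes\Gamma_F$ the \emph{generic form}.

\begin{proof}
Let $\Sigma$ act on $K_0(t_x\mid x\in\Sigma)$ through $\Lambda$ and by permuting the variables, and let $F^0$ be the fixed field. Let $F$ be the function field of the Weil restriction, from $L$ to $F^0$, of a Severi--Brauer variety of $\beta(W)$. It is a regular extension of $F^0$ which kills $\beta(W)$.

Let $B$ be as in the statement. Then $F^0_B\supset L$ splits $\beta(W)$. It splits the Galois conjugates of $\beta(W)$ too, since they have the form $\beta(W')$ and so are multiples of $\beta(W)$. Hence $F_B/F^0_B$ is purely transcendental. Diagonalizing $B$ on the span of the $t_x$, we see that $F_B^0$ is a rational function field over $K_0$ in which the two characters are the Kummer classes of two of the variables. Their symbol is non-zero.
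\end{proof}

\begin{lemma}\label{lem:cores}
Let $E$ be a form over $k$, let $p\mid z$, and let $k'/k$ be a finite separable extension over which $Z(G)[p]\simeq\mu_p$. Assume that $p\mid[Lk':k']$. There are a purely transcendental extension $\tilde k/k$ and a class $\alpha\in\rH^2(\tilde k,Z(G)[p])$ which vanishes over $L\tilde k$, and whose image in $\br(k'\tilde k)$ does not come from $\br(k')$.
\end{lemma}

\begin{proof}
Let $(\omega_i)$ be a basis of $k'/k$. Put $\tilde k=k(t_1,t_2,\dots)$ and $t=\sum t_i\omega_i$. Choose a character $f$ of order $p$ of $\gal(Lk'/k')$, and let $\alpha$ be the corestriction of $(t)\cup f$ to $\tilde k$. Since $L/k$ is Galois, the double coset formula shows that $\alpha$ vanishes over $L\tilde k$. Over $k'\tilde k$, the same formula gives $(t)\cup f$ plus terms involving the other conjugates of $t$, which are unramified along $t=0$. So the residue along $t=0$ is non-zero.
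\end{proof}

\section{The case of a cyclic Sylow subgroup}

Let $S$ be a cyclic Sylow $p$-subgroup. If $p\mid z$, then $S$ is central in its normalizer. By Burnside's transfer theorem, $S$ is then the largest $p$-quotient of $G$. An extension $E$ thus has a push-out class $\gamma\in\rH^2(k,S)$, which vanishes if and only if $E$ splits over $\Gamma_p$.

\subsection{Splitting one prime at a time}

\begin{lemma}\label{lem:cyclic}
Let $M$ be a cyclic Galois module of order $p^r$, with $p\ne\ell$. Assume that $\Gamma$ acts on its character group through a $p$-group $\Delta=\gal(k'/k)\subset(\ZZ/p^r)^*$. If $4\mid p^r$, assume that $-1\notin\Delta$. Then $\rH^2(k,M)\to\rH^2(k',M)$ is injective.
\end{lemma}

\begin{proof}
The group $\Delta$ is cyclic, and we may assume it is non-trivial. Represent a generator $\sigma$ by an integer $u$, divisible by $\ell$ if $\ell>0$. The hypotheses imply that $p^r$ exactly divides $u^{|\Delta|}-1$. So the character group of $M$ is the $p$-part of $\ZZ[\Delta]/(\sigma-u)$. Hence $M$ is a direct summand of the kernel of a separable isogeny $T\to T$, where $T=R_{k'/k}\mathbb{G}_m$. As $\rH^1(k,T)=0$, the map $\rH^2(k,M)\to\rH^2(k,T)=\br(k')$ is injective. It factors through $\rH^2(k',M)$.
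\end{proof}

\begin{lemma}\label{lem:clifford}
Let $E$ be a form such that $\Gamma$ is a pro-$p$ group acting trivially on $X$, with $p\mid z$ and $p\nmid m$. If $p$ is odd or $G_0$ is cyclic, then $E$ splits. If $G$ has type III and $p=3\nmid d$, some section normalizes $C$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:form}, $\beta(W)=0$. The stabilizer $E_0$ of $W_0$ is full with kernel $G_0$, and $\beta(W_0)=0$ by Lemma~\ref{lem:beta}(ii). If $G_0$ is cyclic, this says that $E_0$ splits.

Let $p$ be odd. The Sylow $p$-subgroup of $G_0$ lies in $A$, unless $G$ has type III and $p=3\nmid d$. In that case $G_0$ permutes transitively the subgroups of order $4$. We replace $E_0$ by the full subgroup $N_{E_0}(C)$, whose kernel is $Q_8\times A$. Now a Sylow pro-$p$ subgroup of $E_0$ is full, and its kernel acts on $W_0$ through a faithful character. Since $\dim W_0$ is a power of $2$, it splits by Lemma~\ref{lem:beta}(ii).
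\end{proof}

\begin{lemma}\label{lem:local}
Let $E$ be a form, and let $p$ be a non-critical prime with cyclic Sylow subgroup $S$. Then $E$ splits over $\Gamma_p$, except possibly when $4$ divides $|S|$ and an element of $\Gamma_2$ inverts $Y_2$.
\end{lemma}

\begin{proof}
We may assume $\Gamma=\Gamma_p$. Suppose $p\mid z$. Over the splitting field of $Y_p$ the action on $X$ is trivial, so $\gamma$ vanishes there by Lemma~\ref{lem:clifford}. We conclude by Lemma~\ref{lem:cyclic}.

Suppose $p\nmid z$. It is enough to find a full subgroup with kernel of order prime to $p$, so assume $S\neq1$. Write $N_G(S)=S\rtimes S'$. If $S'$ acts non-trivially on $S$, then $C_S(S')=1$. By the Frattini argument and the conjugacy of complements, $N_E(S)\cap N_E(S')$ is full with kernel $S'$. Otherwise $G$ has a normal $p$-complement, so a normal subgroup of order $p$ would be central. Hence $p\nmid|O|$, which forces $p=3$ and $G=A_4'\times O$. In this case we take $N_E(C)$.
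\end{proof}

\begin{proposition}\label{prop:reduce}
If no odd prime is critical, every form $E$ has a full subgroup $E_P$ with kernel $P$. In type V, and in type III if $3\nmid dh$, we can choose $E_P$ to normalize $C$.
\end{proposition}

\begin{proof}
Let $N=N_E(P)$, or $N=N_E(P)\cap N_E(C)$ in the two special cases. It is full by the Frattini argument.

We claim that $N$ splits over $\Gamma_p$ for every odd $p$. By the list in \S\ref{sec:groups}, a Sylow $p$-subgroup of $N\cap G$ is either trivial or Sylow in $G$, except in the special case of type III with $p=3\mid z$. That case is covered by Lemma~\ref{lem:clifford}. The others follow from Lemma~\ref{lem:local} and the conjugacy of Sylow subgroups.

The group $(N\cap G)/P$ has odd order and cyclic Sylow subgroups. So its commutator subgroup is a Hall subgroup, with a cyclic, self-normalizing complement $D$. The normalizer of $D$ in $N/P$ is full with kernel $D$, and it is also a quotient of $N/P$. Its class in $\rH^2(k,D)$ vanishes on every $\Gamma_p$, hence vanishes. Let $E_P$ be the inverse image in $N$ of a section.
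\end{proof}

Note that $E_P$ splits over $\Gamma_2$ if and only if $E$ does.

\subsection{The prime $2$}\label{sec:two}

Let $G=O\rtimes P$ have type I and even order, and let $Z$ be the $2$-part of its center. Then $|Z|=z_2$ and $|P|=d_2z_2$. The group $P/Z$ embeds in the abelian group $\aut(G_0)$, so $\aut(G)$ acts trivially on it.

For odd $u\equiv1\pmod{d_2}$, let $y_u$ be the automorphism which is the identity on $O$ and the $u$-th power on $P$. If also $u\equiv1\pmod{z_2}$, it is the identity on $G_0$, so it acts trivially on $X$. If $\ell=0$, every $c\equiv1\pmod{|G_0|}$ gives a symmetry $(1,c)$ acting trivially on $X$. We obtain:
\begin{itemize}
\item[$(*)$] if $\ell=0$ or $d_2\le z_2$, then for every $u\equiv1\pmod{z_2}$ there is a symmetry acting trivially on $X$ and as the $u$-th power on $Y_2$.
\end{itemize}

\begin{proposition}\label{prop:cycR}
If $G$ has type I and conditions {\upshape(1)} and {\upshape(2)} of Theorem~\ref{thm:main} fail, then $V/G$ is of type $\rR$.
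\end{proposition}

\begin{proof}
We have to split $E_P$. Since $P$ is abelian, we may assume $\Gamma=\Gamma_2$. By Lemmas~\ref{lem:clifford} and \ref{lem:local}, we may assume that $|P|\ge4$, that some $x\in E_P$ inverts $Y_2$, and that $\Gamma$ acts non-trivially on $X$.

Suppose $\ell=0$ or $d_2\le z_2$. As (2) fails, $x$ acts trivially on $X$. It then both fixes and inverts the central character on $Z$, so $z_2=2$. By $(*)$, every symmetry can be corrected to act trivially on $Y_2$ without changing its action on $X$. So $2$ is critical, a contradiction.

Hence $\ell>0$ and $2z_2\mid d_2$. The group $\Gamma$ acts on the characters of $P/Z$ through the cyclotomic character. Its image is a cyclic subgroup of $(\ZZ/d_2)^*$ containing $-1$, so it is $\{\pm1\}$. Let $k_1/k$ be the corresponding quadratic extension. Each element of $\Gamma_{k_1}$ acts on $Y_2$ as some $y_u$ does. Since $2$ is not critical, it acts trivially on $X$. Thus $L=k_1$.

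The image of $E_P$ in the automorphisms of the character group of $G_0$ is abelian, and contains $P/Z$ with index $2$. As (2) fails, it is not generated by $x$, so it is not cyclic, and $P/Z$ has a complement. The inverse image of a complement is a full subgroup with kernel $Z$. Over $k_1$ it fixes $W_0$, so its class $\gamma'\in\rH^2(k,Z)$ restricts to $\beta(W)$. This is zero because $m$ is odd.

For $r\mid d_2$, the subgroup of $P$ of order $r$ is the kernel of the norm $R_{k_1/k}\mu_r\to\mu_r$. Taking $r=z_2$, we see that $\gamma'$ is the boundary of the Kummer class of some $t\in k^*$. Its image for $r=2z_2$ is the boundary of the class of $t^2$, which vanishes because $t^2$ is a norm. So the class of $E_P$ is zero.
\end{proof}

\subsection{Non-liftable singularities}

\begin{proposition}\label{prop:cycnotR}
If condition {\upshape(1)} or {\upshape(2)} of Theorem~\ref{thm:main} holds, then $V/G$ is not of type $\rR$.
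\end{proposition}

\begin{proof}
Assume (1). If $p\mid m$, twist $G\times\Gamma$ over $K_0(t_1,t_2)$ by the symbol $(t_1,t_2)$ of degree $p$. Otherwise, twist the generic form by the class of Lemma~\ref{lem:cores}, with $k'$ the splitting field of $Y_p$. Either way we get a form by Corollary~\ref{cor:form}, and $\gamma\neq0$.

Assume that (2) holds and $2$ is not critical. Taking an odd power, we may assume that $x$ is a $2$-element, and we choose $P$ normalized by $x$. Then $x^2$ acts trivially on $Y_2$, hence on $X$.

\emph{Suppose $\ell=0$ or $d_2\le z_2$.} Let $y$ be given by $(*)$ for $u=1+z_2$. Consider the generic form over $k=F_{\langle x,y\rangle}$, for which $[L:k]=2$. On the Tate twist $P(-1)\simeq\ZZ/d_2z_2$, the element $x$ acts as $-1$, and the fixed points of $y$ are $Z(-1)=d_2\ZZ/d_2z_2\ZZ$. Let $f\colon\Gamma\to Z(-1)$ be the cocycle equal to $0$ on $\Gamma_L$ and to $d_2$ elsewhere. It is not a coboundary in $P(-1)$, since no fixed point $v$ of $y$ satisfies $-2v=d_2$.

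Over $k(t)$, twist by $(t)\cup f$. This class vanishes over $L(t)$, so we get a form. Its class $\gamma$ has non-zero residue at $t=0$.

\emph{Suppose $\ell>0$ and $2z_2\mid d_2$.} Then $x^2$ acts on the characters of $G_0$ as a generator of $P/Z$. Write $x=(\phi,c)$, and choose a power $q>1$ of $\ell$ congruent to $c$ modulo $|G|$. We have $q\equiv-1\pmod{d_2}$, because $x$ inverts the characters of $P/Z$.

Let $k'=\FF_{q^2}(w)$. Let $\sigma$ act as the $q$-th power on constants and send $w$ to $1/w$. Let $\tau$ multiply $w$ by a primitive $z_2$-th root of unity. These automorphisms commute. Put $k=k'^{\langle\sigma,\tau\rangle}$ and $k_1=k'^{\langle\tau\rangle}$. The same formulas give generators of $\gal(\bar\FF_q(w)/k)=\hat\ZZ\times\ZZ/z_2$. Sending them to the commuting elements $x$ and $y_{1+d_2}$ defines $\Gamma_k\to\Sigma$, with $L=k_1$.

Let $\partial$ be the boundary map of $1\to Z\to P\to P/Z\to1$. Over $k_1$, this is the sequence $1\to\mu_{z_2}\to\mu_{d_2z_2}\to\mu_{d_2}\to1$ with the middle term twisted by $\gal(k'/k_1)$. The untwisted sequence has zero boundary map on $\rH^1$. Hence, for $f\in k_1^*$, the class $\partial(f)$ is the cyclic algebra $(k'/k_1,f)$, for a suitable generator of the Galois group.

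The group $\Gamma_{k_1}$ acts on the characters of $G_0$ through a surjection $\xi$ onto $P/Z\simeq\mu_{d_2}$ which cuts out an extension of constants. So $\xi^{-1}$ is the Kummer class of a non-square $\eta\in\FF_{q^2}^*$. The stabilizer of $W_0$ in $P\rtimes\Gamma_{k_1}$ has kernel $Z$ and class $\partial(\eta)$. Therefore $\beta(W)=\partial(\eta)$.

The corestriction of this class to the global field $k$ is $(k'^{\langle\sigma\rangle}/k,\eta^{q+1})$. The extension $k'^{\langle\sigma\rangle}/k$ is ramified at only one place, so this algebra is split at all other places, and is trivial by reciprocity. As $Z=\ker(R_{k_1/k}\mu_{z_2}\to\mu_{z_2})$, some $\alpha\in\rH^2(k,Z)$ restricts to $-\partial(\eta)$. The twist of $G\rtimes\Gamma_k$ by $\alpha$ is a form.

Assume that it splits. Then $\alpha$ is the boundary of a class in $\rH^1(k,P/Z)$. Since $P/Z=\ker(R_{k_1/k}\mu_{d_2}\to\mu_{d_2})$, this class restricts to the Kummer class of some $f\in k_1^*$ whose norm to $k$ is a $d_2$-th power. We have $\partial(f\eta)=0$, so $f\eta$ is a norm from $k'$ to $k_1$. As $[k':k]=2z_2$ divides $d_2$, it follows that
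\[\eta^{q+1}=N_{k'/k}(g)\quad\text{for some }g\in k'^*.\]
The divisors of $k'$ form a permutation module, and $\operatorname{div}(g)$ has norm zero. So $\operatorname{div}(g)=(\sigma-1)D_1+(\tau-1)D_2$. Since $\sigma$ fixes the place $w=1$ and $\tau$ fixes $w=0$, we can take $D_1,D_2$ of degree $0$, hence principal. Thus $g$ has the same norm as a constant, and this norm is a $z_2$-th power in $\FF_q^*$. But $\eta^{q+1}$ is not a square in $\FF_q$, a contradiction.
\end{proof}

\section{The case of a quaternion Sylow subgroup}

Now $P$ is quaternion. We identify quadratic characters of $\Gamma$ with square classes and write $(\kappa,\kappa')$ for their symbol. Recall that $(\kappa,\kappa)=(-1,\kappa)$.

Given an extension $E_P$ of $\Gamma$ by $P$, let $L_P$ be the splitting field of $Y_2$, and let $\beta_P\in\br(L_P)$ be the class of any element of $Y_2$. By Lemma~\ref{lem:beta}(iv), it is killed by $2$ and independent of the choice. Extensions of odd degree do not change its index. If $|P|=8$, then $L_P=k$.

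\begin{lemma}\label{lem:Q}
Assume that $E_P$ normalizes $C$, and let $\kappa\colon\Gamma\to\{\pm1\}$ be a character. If there is a section acting through $\kappa$ on the characters of $C[4]$, then $(\epsilon,\kappa)=0$. If $|P|=8$, such a section exists if and only if $(\epsilon,\kappa)=0$ and $k(\sqrt\kappa)$ splits $\beta_P$.
\end{lemma}

\begin{proof}
The elements acting through $\kappa$ on the characters of $C[4]$ form a full subgroup with kernel $C$. The required section exists if and only if its class $\gamma\in\rH^2(k,C)$ vanishes.

An element of $E_P$ acts by $a\mapsto a^u$, $j\mapsto a^vj$, which defines a homomorphism to the affine group of $\ZZ/4$. This is a dihedral group of order $8$, and $a$ maps to a generator of its center. As a central extension of $(\ZZ/2)^2$, it has class $\epsilon^2+\epsilon\bar u$, where $\epsilon=v\bmod2$ and $\bar u$ is the quadratic character $u\bmod4$. On our subgroup $\bar u=(-1)\kappa$. So the image of $\gamma$ in $\rH^2(k,C/C^2)$ is
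\[(\epsilon,\epsilon)+(\epsilon,-1)+(\epsilon,\kappa)=(\epsilon,\kappa).\]

Let $|P|=8$. Over $k(\sqrt\kappa)$ we have $\gamma=\beta_P$ by Lemma~\ref{lem:beta}(ii), so both conditions are necessary. Assume that they hold; we may suppose $\kappa\ne1$. Then $C$ is the kernel of the norm $R_{k(\sqrt\kappa)/k}\mu_4\to\mu_4$, and $\gamma$ is the boundary of some $t\in k^*$. Its image in $\rH^2(k,C/C^2)$ is $(\kappa,t)$. This vanishes, so $t$ is a norm and $\gamma=0$.
\end{proof}

\subsection{Singularities of type $\rR$}

\begin{proposition}\label{prop:quatR}
Assume that no odd prime is critical. If $2$ is not critical or $V$ is exceptional, then $V/G$ is of type $\rR$.
\end{proposition}

\begin{proof}
Let $E$ be a form. We split the subgroup $E_P$ of Proposition~\ref{prop:reduce}.

\emph{Suppose that $2$ is not critical.} Then $m$ and $[LL_P:L_P]$ are odd. In cases (a) and (c) of \S\ref{sec:groups}, an element of $Y_2$ has odd multiplicity in $W$, so $\beta_P=0$. If $n=4$, this says that $E_P$ is a form of $\mathbb{A}^2/Q_8$, and it splits by \cite[Theorem 4]{Bre}. If $n\ge8$, consider the subgroup fixing the characters of $C[4]$. It is full with kernel $C$. It acts on the characters of $C$ by exponents $\equiv1\pmod4$, with splitting field $L_P$, over which its class is $\beta_P=0$. So it splits by Lemma~\ref{lem:cyclic}.

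In case (b), $E_P$ splits over $\Gamma_2$ by Lemma~\ref{lem:clifford}, so $\beta_P$ has index at most $2$. Since $P/\{\pm1\}$ embeds in $\aut(A)$, the group $E_P$ acts trivially on it. Hence $\epsilon=1$ and Lemma~\ref{lem:Q} applies.

\emph{Suppose that $V$ is exceptional.} We choose a full subgroup $E'\subset E_P$ with kernel $Q\simeq Q_8$, normalizing a subgroup of order $4$.
\begin{itemize}
\item In types III and V, take $E'=E_P$.
\item For $G=S_4'\times O$, choose $j$ in the normal subgroup $Q_8$ and take $E'=N_{E_P}(\langle j\rangle)$.
\item In the remaining cases, take $E'=\ker\rho$. Over $L$, it fixes $W_1$.
\end{itemize}
By Lemma~\ref{lem:beta}(ii), the restriction of $\beta_Q$ to $L$ is the $2$-primary part of $\beta(W)$.

If $h$ is even, let $\kappa$ be the character $\Gamma\to\Sigma/\Sigma'$. Then $m$ and $[L:k(\sqrt\kappa)]$ are odd, so $k(\sqrt\kappa)$ splits $\beta_Q$. If $h$ is odd, then $\beta_Q$ has index at most $2$, and we choose any $\kappa$ such that $k(\sqrt\kappa)$ splits it. We have $k\supset k_V$, and $k(\sqrt\kappa)=kk_V'$ if $k_V'\neq k_V$. Therefore $(e',\kappa)=0$ for every admissible $e'$.

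For $G=S_4'\times O$ we have $\epsilon=1$. In types III and V, $\rho$ is trivial if $e=e_0$ and equals $\kappa$ if $e=-e_0$, so \eqref{eq:rho} gives $(\epsilon,\kappa)=(e,\kappa)=0$. In these cases $E'$ splits by Lemma~\ref{lem:Q}.

In the remaining cases, consider also $E''=\ker(\rho\kappa)\subset E_P$. It agrees with $E'$ over $k(\sqrt\kappa)$, so this field splits its class $\beta_Q$ as well. By \eqref{eq:rho}, the symbol $(\epsilon,\kappa)$ is $(e_0,\kappa)$ for $E'$ and $(-e_0,\kappa)$ for $E''$. One of them vanishes, so one of $E',E''$ splits.
\end{proof}

\subsection{Non-liftable singularities}

The rest of the section proves the converse.

\begin{proposition}\label{prop:quatnotR}
If $2$ is critical and $V$ is not exceptional, then $V/G$ is not of type $\rR$.
\end{proposition}

An extension is \emph{standard} if it is the twist of $G\rtimes\Gamma$ by a class in $\rH^2(k,\pm1)$, where the image of $\Gamma\to\Sigma$ is a $2$-group. We then choose $P$ normalized by this $2$-group, and let $E_P$ be the twist of $P\rtimes\Gamma$.

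\begin{lemma}\label{lem:marked}
Let $E$ be an extension over $k$ and $\kappa\ne1$ a quadratic character. Assume that the twist of $E$ by $(\kappa,t)$ splits over $k(t)$. Then:
\begin{enumerate}[\upshape(i)]
\item some section of $E$ normalizes a cyclic subgroup of order $4$;
\item if $E$ is standard, $L_P(\sqrt\kappa)$ splits $\beta_P$;
\item if $E$ is standard and $\sqrt\kappa\notin L_P$, then over an extension of odd degree $E_P$ has a section acting through $\kappa$ on the characters of $C[4]$, for some choice of $C$ if $n=4$. In particular, $(\epsilon,\kappa)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pass to the field of Hahn series in $t$ over the perfect closure of $k$, with exponents in $\ZZ_{(2)}$. Its Galois group is $\ZZ_2(1)\rtimes\Gamma_k$. Let $\tau$ generate $\ZZ_2(1)$, and let $c$ be the cyclotomic character. The twisted extension is generated by $E$ and $\tau$, where $\tau$ centralizes $G$ and $x\tau x^{-1}=\kappa(x)\tau^{c(x)}$ for $x\in E$. A section sends $\tau$ to $\tau g$ for some $2$-element $g\in G$. It restricts to a section $s$ of $E$ satisfying
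\[s(\sigma)\,g\,s(\sigma)^{-1}=\kappa(\sigma)\,g^{c(\sigma)}.\]
As $\kappa\neq1$, the order $r$ of $g$ is at least $4$. This proves (i).

Let $E$ be standard. By Sylow's theorem, after conjugating by $G$ and making an extension of odd degree, we may assume $g\in P$ and $s(\Gamma)\subset E_P$. Over $k(\sqrt\kappa)$, the section fixes the characters of $\langle g\rangle$. One of them has multiplicity $1$ in a given element of $Y_2$, so (ii) follows from Lemma~\ref{lem:beta}(ii).

For (iii), pick $\sigma\in\Gamma_{L_P}$ with $\kappa(\sigma)=-1$. It acts on the characters of $\langle g\rangle$ by the exponent $1+r/2$. If $r\ge8$ then $g\in C$, and $\sigma$ acts on the characters of $C$ by $\pm1$, a contradiction. So $r=4$, and $s$ acts through $\kappa$ on the characters of $\langle g\rangle$. We are done unless $n\ge8$ and $g\notin C$. In that case $s$ normalizes $Q=\langle g,C[4]\rangle\simeq Q_8$, with trivial sign. Apply Lemma~\ref{lem:Q} to $Q\,s(\Gamma)$, first with $\langle g\rangle$ and then with $C[4]$.
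\end{proof}

\subsubsection{If $4\mid mh$}

By Lemma~\ref{lem:marked}(ii), it is enough to find a standard extension and $\kappa\ne1$ such that the twist by $(\kappa,t)$ is a form, while $L_P(\sqrt\kappa)$ does not split $\beta_P$.

Suppose that $m$ is even. If $h$ is even, choose a $2$-subgroup $B\subset\Sigma$ acting on $X$ through a group of order $2$, and let $\kappa$ be the character of $L/F_B$. If $h$ is odd, so that $4\mid m$, take $B=1$, adjoin a variable $t'$ to $F_B$, and let $\kappa=(t')$. Adjoin two more variables and twist the generic form by $(t_1,t_2)$. Then $\beta_P$ is ramified along $t_1=0$ over $L_P(\sqrt\kappa)$. After the further twist by $(\kappa,t)$, the index of $\beta(W)$ divides $2$ in the first case and $4$ in the second, so it divides $m$.

Suppose that $m$ is odd. Since $2$ is critical, there is a $2$-element $x\in\Sigma$ acting trivially on $Y_2$ and with order $2$ on $X$. Choose a $2$-subgroup $B\ni x$ acting on $X$ through a group of order $4$, and let $\kappa$ be the non-trivial character of this group which kills $x$. Twist the generic form over $F_B$ by the class of Lemma~\ref{lem:cores} for $k'=L_P(\sqrt\kappa)$. Then $\beta_P$ is non-zero over $L_P(\sqrt\kappa)$, while $\beta(W)=0$. The latter is unchanged by the twist by $(\kappa,t)$, since $\sqrt\kappa\in L$.

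\subsubsection{Tests}\label{sec:tests}

From now on $mh\equiv2\pmod4$. A \emph{test} is a form with $\beta(W)=0$ together with a quadratic character $\kappa\neq1$, which must be $\Gamma\to\Sigma/\Sigma'$ if $h$ is even. If $h$ is odd, we tacitly adjoin a variable $t'$ to the base field and take $\kappa=(t')$. By Corollary~\ref{cor:form}, the twist of a test by $(\kappa,t)$ is a form. So it is enough to find a test violating one conclusion of Lemma~\ref{lem:marked}.

If $h$ is even, fix a $2$-element $x\in\Sigma\setminus\Sigma'$ acting trivially on $Y_2$; it exists since $2$ is critical. If $h$ is odd, put $x=1$.

We use the following operation. Let $\Gamma_k\to\Sigma$ have image a $2$-group $B$ normalizing $P$. Let $\iota\in\aut(G)$ have order dividing $|P|$, normalize $P$, act trivially on $X$, and satisfy $\phi\iota\phi^{-1}=\iota^c$ for $(\phi,c)\in B$. Sending a generator of $\ZZ_2(1)$ to $\iota$ defines
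\[\Gamma_{k((t_1))}\to\ZZ_2(1)\rtimes\Gamma_k\to\Sigma.\]
We call this \emph{ramifying $\iota$}. Recall that, over $k((t_1))$, the symbol of a ramified quadratic character and a non-trivial unramified one is non-zero.

\begin{lemma}\label{lem:small}
Let $G$ have type V or VI, or type III or IV with $|\Theta|\ge9$. There are a field $k$, a homomorphism $\Gamma_k\to\Sigma$ whose image is a $2$-group, and a character $\kappa\ne1$ as in the definition of a test, such that $(e',\kappa)\neq0$ for every non-admissible $e'\in\{\pm e_0\}$. In types IV and VI, the image acts trivially on $G/O$.
\end{lemma}

\begin{proof}
In types III and V, $\aut(G/O)$ is $S_4$ or $S_5$. Let $\Sigma_0$ be the group of symmetries acting on $G/O$ by a power of a fixed transposition. In types IV and VI, let $\Sigma_0$ be the group of symmetries acting trivially on $G/O$. In these types $\aut(G/O)$ is generated by the inner automorphisms and by the automorphism of $G$ which changes sign outside $G_1$. All of these act trivially on $X$. So, in all cases, $\Sigma_0$ and $\Sigma$ have the same image in $\Sigma/\Sigma'\times\Lambda$.

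The kernel of $\Sigma_0\to\Sigma/\Sigma'\times\Lambda$ has odd order. Indeed, let $\phi$ be in the kernel with $\phi^2=1$. It acts trivially on $X$. By \eqref{eq:rho}, it acts trivially on $G/O$ and $\rho(\phi)=1$. So it fixes $W$, and also $W_1$ in types IV and VI. The representation $W$ in types III and V, or $W_1$ in types IV and VI, contains an odd number of distinct characters of $A$, all faithful. Hence $\phi$ is trivial on $A$, and then on $O$ by coprime action. Writing $\phi(g)=go$ with $o\in O$, we get $o^2=1$, so $\phi=1$.

Thus a Sylow $2$-subgroup $B$ of $\Sigma_0$ maps isomorphically onto a Sylow $2$-subgroup of the image of $\Sigma$. The field $k_1=K_0^B$ has odd degree over $k_V$. If $k_V'\neq k_V$, then $B=\gal(K_0/k_1)$ and we take $k=k_1$. Otherwise $B=\Sigma/\Sigma'\times\gal(K_0/k_1)$, and we take $k=k_1(t')$ with $\kappa=(t')$.
\end{proof}

\subsubsection{If $G$ has type III, $|\Theta|\ge9$ and $3\mid dh$}\label{sec:mixed}

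The full subgroup $N_E(C)$ has kernel $Q_8\times O$, whose largest $3$-quotient is $\Theta^3$. Let $\gamma'\in\rH^2(k,\Theta^3)$ be the push-out class. The subgroups of order $4$ are conjugate, so a test with $\gamma'\ne0$ violates Lemma~\ref{lem:marked}(i).

Suppose $3\nmid d$. The determinant gives an equivariant map $X\to Y_3$. Take a $3$-element of $\Sigma$ acting non-trivially on $X$. If it is non-trivial on $Y_3$, replace it by a power of order $3$ on $Y_3$. The result is non-trivial on $X$ and fixes the characters of $\Theta^3$. So Lemma~\ref{lem:cores} applies to the generic form, with $k'$ the splitting field of these characters. The twist is a test with $\gamma'\ne0$.

Suppose $3\mid d$, so that $W$ is induced from $Q_8\times O$. Write $W=U\otimes W'$, where $U$ is the standard representation of $A_4'$ and $W'$ is a representation of $J$ induced from $O$. Let $\phi_1$ act on $Q_8$ as a generator of $\Theta$ and trivially on $J$. Let $\phi_2(g)=\theta(g)g$, where $\theta\colon G\to Z(G)[3]$ has kernel $Q_8\times O$. These automorphisms are realized by operators of order $3$ on $U$ and on $W'$ respectively. Hence $W$ extends to $G\rtimes B$, where $B=\langle\phi_1,\phi_2\rangle\simeq(\ZZ/3)^2$.

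Let $\chi_1,\chi_2$ be the dual basis of characters of $B$, and consider the generic form. Over $F_B$, the class $\gamma'$ is the boundary of $-\chi_1\in\rH^1(F_B,\Theta/\Theta^3)$, and $\Theta$ is $\mu_{|\Theta|}$ twisted by $\chi_2$. So $\gamma'=\pm\chi_1\cup\chi_2$, which is non-zero by Lemma~\ref{lem:generic}. The generic form is the required test.

\subsubsection{The other cases with $d_2=2$}

It is enough to find $\Gamma_k\to\Sigma$, with image a $2$-group acting trivially on $Y_2$, such that $(\epsilon,\kappa)\neq0$. Indeed $\beta_P$ then restricts to $\beta(W)$, so the twist of $G\rtimes\Gamma_k$ by $\beta_P$ is a test violating Lemma~\ref{lem:marked}(iii).

In type V, and in type III with $|\Theta|\ge9$ and $3\nmid dh$, the integer $e$ is not admissible. Use Lemma~\ref{lem:small}: by \eqref{eq:rho}, we have $(\epsilon,\kappa)=(e,\kappa)\neq0$.

In type II, choose $P$ and $C$ normalized by $x$. Composing $x$ with conjugation by $j$ if necessary, we may assume that it fixes the characters of $C$. Let $\iota$ be the identity on $O\times C$ and send $j$ to $aj$. For $G=A_4'\times O$, we may assume that $x$ is trivial on $A_4'$, and we let $\iota$ be an outer involution of this factor. In both cases, start from $F_{\langle x\rangle}$ and ramify $\iota$. Then $\epsilon$ is ramified, while $\kappa$ is unramified and non-trivial, so $(\epsilon,\kappa)\ne0$.

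\subsubsection{If $d_2=4$ and $n=4$}

Let $B\simeq(\ZZ/2)^2$ consist of the automorphisms $g\mapsto\theta(g)g$ for $\theta\in\Hom(G/O,\pm1)$. Since $W$ is induced from $O\times\{\pm1\}$, it extends to $G\rtimes B$, with $B$ acting by signs on the four summands. On the other hand, $B$ acts on $P$ as the group of inner automorphisms. So, for the generic form, $\beta_P$ restricts over $F_B\ni\sqrt{-1}$ to the symbol of two independent characters of $B$. This is non-zero by Lemma~\ref{lem:generic}.

Let $B'\supset B$ be a Sylow $2$-subgroup of $\Sigma$. As $B\subset\Sigma'$, the generic form over $F_{B'}$ is a test violating Lemma~\ref{lem:marked}(ii).

\subsubsection{If $d_2=4$ and $n\ge8$}

Let $\delta$ be the automorphism which is the identity on $G_1$ and multiplication by $-1$ elsewhere. It is central in $\aut(G)$, acts trivially on $X$, and swaps the two constituents of $W|_P$. The group $\Sigma$ acts on $X\times Y_2$ through an abelian group, whose $2$-part is generated by $x$ and by elements fixing $W$. Hence every $2$-element acts on $Y_2$ as $1$ or as $\delta$. For a standard extension, this defines a quadratic character $\pi$ of $\Gamma$ with $L_P=k(\sqrt\pi)$.

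For a section $s$ of $E_P$, let $\lambda_s$ be the quadratic character by which $s(\Gamma_L)$ permutes $W_1$ and $W_1'$.

\begin{lemma}\label{lem:symbol}
Let $E$ be standard. Over any extension of $L$ where $s$ fixes the characters of $C[4]$, we have $\beta(W)=(\lambda_s,\pi)$.
\end{lemma}

\begin{proof}
Let $M\subset W$ be an eigenspace of $C[4]$. It has dimension $d/2\equiv2\pmod4$. Since $W|_{P_1}$ is isotypic, $a^2$ acts on $M$ by a scalar $\zeta^2$. The operator equal to $1$ on $W_1$ and $-1$ on $W_1'$, and the operator $a/\zeta$, are anticommuting involutions of $M$.

The maps $T_{s(\sigma)}$ preserve $M$, and descend $\operatorname{End}(M)$ to a central simple algebra of class $\pm\beta(W)$. They multiply the two involutions by $\lambda_s(\sigma)$ and $\pi(\sigma)$ respectively. So this algebra contains the quaternion algebra $(\lambda_s,\pi)$, with centralizer of odd degree. We conclude because $\beta(W)$ is $2$-primary.
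\end{proof}

We now construct a standard test over a field $k((t_1))$, in two cases. Denote by $s_0$ the canonical section of $P\rtimes\Gamma$.

\emph{Case A: type II, or type IV with $|\Theta|=3$.} Choose $P$ normalized by $x$. As before, we may assume that $x$ fixes the characters of $C[4]$. The group $O$ has a complement, $P$ or $A_4'P$, acting on it through an elementary abelian $2$-group. Let $\iota$ be conjugation by $a$ on $O$ and the identity on this complement.

The involution $\iota$ commutes with $\delta$. It commutes with $x$, because automorphisms act trivially on $G/G_0$ and $C_P(A)=C_P(O)$. It swaps $W_1$ and $W_1'$, as $a$ does: indeed $W_1$ is induced from $O\times\langle a^2\rangle$ in type II, and is determined by its restriction to $O$ in type IV. In particular $\iota$ acts trivially on $X$.

Start from the generic form over $k=F_{\langle x,\delta\rangle}$ and ramify $\iota$. This multiplies $\lambda_{s_0}$ by $(t_1)$. By Lemma~\ref{lem:symbol}, it changes $\beta(W)$ from $0$ to $(t_1,\pi)$. Twisting by $(t_1,\pi)$ gives a test. Here $\kappa$ and $\pi$ are unramified and independent.

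\emph{Case B: type VI, or type IV with $|\Theta|\ge9$.} Neither $e_0$ nor $-e_0$ is admissible. Take the homomorphism of Lemma~\ref{lem:small}; its image centralizes $P$. Multiply it by conjugation by $j$ on the elements which move $\sqrt{-1}$, so that $s_0$ fixes the characters of $C[4]$. Then ramify $\delta$. By Lemma~\ref{lem:symbol}, $\beta(W)$ is the restriction to $L$ of $(\rho\circ s_0,\pi)$. Twisting by this class gives a test. Here $\pi$ is ramified and $\kappa$ is not.

In both cases $\sqrt\kappa\notin L_P$, and $L$ is contained in the quadratic extension defined by $\kappa$. Assume that the conclusion of Lemma~\ref{lem:marked}(iii) holds. Pass to the extension of odd degree, which affects none of the properties above, and let $s$ be the section. Let $\epsilon_s$ be the sign of the action of $s(\Gamma)$ on $P_1$. By Lemma~\ref{lem:Q} applied to $P_1s(\Gamma)$, and by Lemma~\ref{lem:symbol},
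\begin{equation}\label{eq:final}
(\epsilon_s,\kappa)=0,\qquad(\lambda_s,\pi)=0\ \text{ after adjoining }\sqrt\kappa.
\end{equation}
The first equation shows that $\epsilon_s$ is unramified.

In Case A, note that the action on $\{W_1,W_1'\}$ and the sign on $P_1$ restrict to the same character of $P$, with kernel $P_1$. So $\lambda_s\epsilon_s$ depends neither on the section nor on the twist. It is ramified, because $\iota$ swaps $W_1,W_1'$ and is trivial on $P$. Hence $\lambda_s$ is ramified, contradicting the second equation of \eqref{eq:final}.

In Case B, $\lambda_s$ is the restriction of $\epsilon_s\cdot(e_0)$ by \eqref{eq:rho}, so it is unramified. Since $\pi$ is ramified, the second equation forces $\lambda_s$ to become trivial after adjoining $\sqrt\kappa$. Hence $\epsilon_s$ is $(e_0)$ or $(e_0)\kappa$. The first equation then gives $(e_0,\kappa)=0$ or $(-e_0,\kappa)=0$, contradicting Lemma~\ref{lem:small}.

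This completes the proof of Proposition~\ref{prop:quatnotR}. Theorem~\ref{thm:main} is the conjunction of Propositions~\ref{prop:cycR}, \ref{prop:cycnotR}, \ref{prop:quatR} and \ref{prop:quatnotR}.\qed

\section{Some isolated singularities which are not of type $\rR$}\label{sec:examples}

The groups $Q_8$, $A_4'$ and $S_5'$ have one irreducible free representation $W$, while $S_4'$ and $A_5'$ have two, $W$ and $W'$, swapped by an outer automorphism. For all of them $z=2$ and $k_V=k_V'=k_0$. For $S_4'$ the actions on $X$ and $Y_2$ agree, and for $A_5'$ the set $Y_2$ is a point. Theorem~\ref{thm:main} gives the following table, where $m=\gcd(r,r')$ in the rows with $r\ne r'$.

\begin{center}\renewcommand{\arraystretch}{1.4}
\begin{tabular}{||c|c|l||}
\hline
$G$ & $V$ & $V/G$ is not of type $\rR$ if and only if\\ \hline\hline
$Q_8$, $A_4'$ & $W^{m}$ & $2\mid m$\\ \hline
$S_4'$ & $W^{r}\oplus W'^{r'}$, $r\ne r'$ & $4\mid m$\\ \hline
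$S_4'$ & $(W\oplus W')^{m}$ & $2\mid m$\\ \hline
$A_5'$ & $W^{r}\oplus W'^{r'}$, $r\neq r'$ & $4\mid m$, or $2\mid m$ and $\sqrt5\notin k_0$\\ \hline
$A_5'$ & $(W\oplus W')^{m}$ & $2\mid m$, or $\sqrt{-5}\notin k_0$\\ \hline
$S_5'$ & $W^{m}$ & $4\mid m$, or $2\mid m$ and $\sqrt5,\sqrt{-5}\notin k_0$\\ \hline
\end{tabular}
\end{center}

\medskip

The norm condition is needed as well. Let $\ell=0$, let $q\ge5$ and $r\equiv1\pmod q$ be primes, and put
\[G=(Q_8\rtimes\ZZ/9)\times(\ZZ/r\rtimes\ZZ/q^2),\qquad V=W\oplus W^\vee,\]
where the two actions have orders $3$ and $q$. Then $d=2q$, $m=1$, $h=2$, $e=3$, and $2$ is the only critical prime. Automorphisms of $G$ act trivially on the central subgroup of order $q$, and they permute transitively the elements of $X$ with a given character on it. Hence $k_V'=\QQ(\zeta_q)$, and $k_V$ is its real subfield.

So $V/G$ is of type $\rR$ if and only if $3$ is a norm from $k_V'$ to $k_V$. Only one finite place ramifies in this extension. By the Hasse norm theorem and reciprocity, $3$ is a norm if and only if the places of $k_V$ over $3$ split, that is, if and only if $3$ has odd order modulo $q$. Thus $V/G$ is of type $\rR$ for $q=11,13$, and is not for $q=5,7$.

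\end{document}
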